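\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}

\title{Cosmetic surgeries do not come in threes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a knot normally generates the fundamental group of an integral homology sphere, then at most one other knot in that manifold has a homeomorphic complement, even when orientations are ignored. This extends a theorem of Culler--Gordon--Luecke--Shalen from $S^3$ to all homology spheres, and Ren's chirally cosmetic surgeries show that the bound is sharp. We prove the same bound for all knots in Brieskorn spheres with three singular fibers.
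\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact oriented $3$-manifold whose boundary is a torus, and write $\cong$ for orientation-preserving homeomorphism. Distinct slopes $s,s'$ are \textit{purely cosmetic} if $M(s)\cong M(s')$, and \textit{chirally cosmetic} if $M(s)\cong-M(s')$. In either case the two cores are knots in one manifold with homeomorphic complements. Any two inequivalent knots with homeomorphic complements arise in this way. Here knots in $Y$ are \textit{equivalent} if a homeomorphism of $Y$ takes one to the other.

\begin{Conj}[Gordon \cite{Gor}; see {\cite[Problem~1.12]{K3}}]\label{conj:cos}
Suppose $M$ is irreducible and is not a solid torus. Then any two purely cosmetic slopes are related by an orientation-preserving homeomorphism of $M$. In particular, the cores are determined by their oriented complement.
\end{Conj}

We recall three lines of earlier work.

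(1) Culler--Gordon--Luecke--Shalen \cite{CGLS} proved that at most two knots in $S^3$ have a given complement, and Gordon--Luecke \cite{GL} lowered two to one. For exteriors of knots in $S^3$, Conjecture~\ref{conj:cos} was reduced to the slopes $\pm2$ in \cite{NW,Han,DLME}. A proof of that case appears in the recent preprint \cite{OAI}.

(2) Gainullin \cite{Gai} showed that oriented complements determine knots in L-space homology spheres, and obtained partial results for $\Sigma(2,3,7)$. Lee \cite{Lee} recently treated all manifolds with finite fundamental group. For general $M$ with incompressible boundary, the number of purely cosmetic pairs is finite \cite{Ich}, and for hyperbolic $M$ they lie in a computable list \cite{FPS}.

(3) If orientations are ignored, complements do not determine knots \cite{BHW,IJ}. Ren \cite{Ren} showed that this already fails in hyperbolic homology spheres, by constructing asymmetric knots in $S^3$ whose $\pm1/q$ surgeries are chirally cosmetic. This raises the question of how many knots can share a complement.

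\medskip

We answer this question for a large class of knots in arbitrary homology spheres. Throughout, homology spheres are integral. Put
\[
Q(M)=\pi_1(M)/\langle\!\langle\pi_1(\partial M)\rangle\!\rangle .
\]
If $M$ is the exterior of $K\subset Y$, then $Q(M)=\pi_1(Y)/\langle\!\langle K\rangle\!\rangle$.

\begin{Thm}\label{thm:slopes}
Suppose that $M$ is irreducible, is not a solid torus, and that every homomorphism $Q(M)\to SO(3)$ is trivial. Then no three distinct slopes on $M$ yield homeomorphic homology spheres, whether or not the homeomorphisms preserve orientation.
\end{Thm}

\begin{Thm}\label{thm:normal}
Let $K$ be a knot that normally generates the fundamental group of a homology sphere $Y$. Up to equivalence, at most two knots in $Y$ have complement homeomorphic to that of $K$. There are pairs $(Y,K)$ for which the number is exactly two.
\end{Thm}

Every knot in $S^3$ is a normal generator, so the bound generalizes the one in \cite{CGLS}. No assumption is made on the geometry or the Floer homology of $Y$. For some $Y$ the assumption on the knot can be dropped as well.

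\begin{Thm}\label{thm:all}
Let $Y$ be one of the following:
\begin{enumerate}
\item a Brieskorn homology sphere $\Sigma(a_1,a_2,a_3)$, with all $a_i\geq2$;
\item a hyperbolic homology sphere, each of whose irreducible $SU(2)$ representations is Galois conjugate to the lift of the holonomy representation.
\end{enumerate}
Then for every knot $K\subset Y$, at most two inequivalent knots in $Y$ have complement homeomorphic to that of $K$.
\end{Thm}

These results fall short of Conjecture~\ref{conj:cos}. They do not exclude purely cosmetic pairs, they concern only homology sphere fillings, and we do not know how to remove the hypothesis on $Q(M)$ in general.

The closest earlier work is that of Daemi--Lidman--Miller Eismeier \cite{DLME}, who introduced the invariant $\ell$ and proved the exact triangle used below. They build on \cite{CDX} and on the Chern--Simons filtration arguments of \cite{Dae,NST}. In \cite{DLME}, the cobordism maps that force $\ell$ to drop are injective because the instanton homology of $S^3$ or $S^1\times S^2$ vanishes. Our observation is that no vanishing is needed. The triangle makes the dimension of instanton homology a convex function of the surgery parameter, and three equal values force the required injectivity. This use of convexity is modeled on the norm in \cite{CGLS} and the rank formula in \cite{OS}.

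Section~\ref{sec:general} sets up the obstruction. Section~\ref{sec:normal} proves Theorems~\ref{thm:slopes} and~\ref{thm:normal}. Section~\ref{sec:all} deals with flat connections that survive the surgery, and proves Theorem~\ref{thm:all}.

\section{The general obstruction}\label{sec:general}

Let $K$ be a knot in an oriented homology sphere $Y$, with exterior $M$, meridian $\mu$ and Seifert longitude $\lambda$. Write $Q=Q(M)$ and $N=M(\lambda)$. The homology sphere fillings of $M$ are
\[
Y_k=M(\mu-k\lambda),\qquad k\in\Z .
\]
For $j<k$, attach $(-1)$-framed $2$-handles to $Y_j\times[0,1]$ along $k-j$ Seifert-parallel copies of the core of $Y_j$. This gives a negative definite cobordism $W_{j,k}\colon Y_j\to Y_k$, which is the composite of the cobordisms $W_{i,i+1}$ for $j\le i<k$. Its fundamental group is $Q$, and the fundamental group of either end surjects onto $Q$. In particular $Q$ is perfect.

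Let $\cP$ be the set of conjugacy classes of nontrivial homomorphisms $Q\to SO(3)$. These are irreducible, since $Q$ is perfect. Each $\rho\in\cP$ lifts uniquely to an irreducible representation $\rho_k\colon\pi_1(Y_k)\to SU(2)$. This lift sends the core to a sign $\epsilon(\rho)=\pm1$. The sign is independent of $k$, since $\lambda$ lies in the commutator subgroup of $\pi_1(M)$. The flat bundle on $W_{j,k}$ defined by $\rho$ has $w_2=0$ if $\epsilon(\rho)=1$. If $\epsilon(\rho)=-1$, its $w_2$ is nonzero on every handle.

Let $I$ denote Floer's $\Z/8$-graded instanton homology, with coefficients in $\Z/2$ unless stated otherwise. It is finite dimensional, and $\dim I(-Y)=\dim I(Y)$. Put $V_k=I(Y_k)$ and $d_k=\dim V_k$. The two $SO(3)$ bundles on $W_{k,k+1}$ induce homogeneous maps
\[
x,y\colon V_k\longrightarrow V_{k+1},
\]
with $x$ corresponding to the trivial bundle. A monomial of degree $k-j$ in $x$ and $y$ is the map induced by $W_{j,k}$ with the corresponding bundle. We have $xy=yx$. Indeed, $W_{k,k+2}$ contains a $(-2)$-sphere representing the difference of the two handle classes, and the Dehn twist along it exchanges these classes and fixes the boundary.

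We use three results from the literature. The first concerns the Chern--Simons filtration. If $\alpha$ is a nondegenerate irreducible flat connection, choose a lift $\tilde\alpha$ with real Chern--Simons value and integral grading. The \textit{level}
\[
\ell(\alpha)=CS(\tilde\alpha)-\tfrac18\operatorname{gr}(\tilde\alpha)
\]
does not depend on the lift. For a connection $A$ on any $SO(3)$ bundle over $W_{j,k}$, with such limits $\alpha$ and $\beta$, the index formula reads
\begin{equation}\label{eq:index}
\ell(\alpha)-\ell(\beta)=\kappa(A)-\tfrac18\operatorname{ind}(A).
\end{equation}
Here $\kappa$ is the topological energy. On instantons it is nonnegative, and it vanishes only on flat ones. The level of a nonzero homogeneous Floer class is the least filtration level at which the class is represented. In the degenerate case it is defined as a limit over small perturbations.

\begin{Thm}[\cite{DLME}; see also \cite{Dae,NST}]\label{thm:level}
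Levels of nonzero homogeneous classes are real numbers, and are preserved by orientation-preserving diffeomorphisms. Let $\xi\in V_k$ be homogeneous and let $f\in\{x,y\}$ satisfy $f\xi\ne0$. Then $\ell(f\xi)\le\ell(\xi)$. The inequality is strict unless $W_{k,k+1}$ carries a flat connection that is irreducible on both ends. In particular, it is strict if $\cP$ is empty.
\end{Thm}

If $I(Y)\neq0$, we write $\ell(Y)$ for the least level of a nonzero homogeneous class. This is an invariant of the oriented manifold $Y$.

\begin{Thm}\label{thm:triangles}
Let $w$ be the nontrivial $SO(3)$ bundle on $N$. For every $k$ there are exact triangles
\begin{gather}
V_{k-1}\xrightarrow{\ (x,y)\ }V_k\oplus V_k\longrightarrow V_{k+1}\longrightarrow V_{k-1},\label{eq:two}\\
V_k\xrightarrow{\ x\ }V_{k+1}\longrightarrow I^w(N)\longrightarrow V_k.\label{eq:floer}
\end{gather}
\end{Thm}

The first is the distance-two triangle of \cite{DLME}, applied to the core of $Y_k$. The second is Floer's triangle \cite{BD,Sca}.

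\begin{Thm}\label{thm:nonzero}
We have $I^w(N;\Q)\neq0$, and hence $I^w(N)\ne0$, in each of the following cases:
\begin{enumerate}
\item $M$ is irreducible and boundary-incompressible, and $I(Y_k;\Q)=0$ for some $k$;
\item $N$ has no $S^1\times S^2$ summand.
\end{enumerate}
\end{Thm}

Part (1) is due to Lidman--Pinz\'on-Caicedo--Zentner \cite{LPZ}. For irreducible $N$, part (2) is due to Kronheimer--Mrowka \cite{KM}. Homology sphere summands are accounted for by the connected sum theorems of \cite{Sca}.

All of our results rest on the following consequence of \eqref{eq:two}.

\begin{Prop}\label{prop:convex}
The function $k\mapsto d_k$ is convex. If $a<b<c$ and $d_a=d_b=d_c$, then $d_k=d_a$ for $a\le k\le c$, and
\[
\ker x\cap\ker y=0\quad\text{in }V_k,\qquad a\le k\le c-2 .
\]
\end{Prop}

\begin{proof}
Let $r_1,r_2,r_3$ be the ranks of the three maps in \eqref{eq:two}, in order. Exactness gives $d_{k-1}=r_3+r_1$, $2d_k=r_1+r_2$ and $d_{k+1}=r_2+r_3$. Therefore
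\[
d_{k-1}-2d_k+d_{k+1}=2r_3=2\dim\bigl(\ker x\cap\ker y\subset V_{k-1}\bigr).
\]
This proves convexity. A convex function taking the same value at $a<b<c$ is constant on $[a,c]$. So the left side vanishes for $a<k<c$.
\end{proof}

\section{Normally generating knots}\label{sec:normal}

We prove Theorems~\ref{thm:slopes} and~\ref{thm:normal}.

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
Suppose $Y_a,Y_b,Y_c$ are homeomorphic, where $a<b<c$. Then $d_a=d_b=d_c$, so Proposition~\ref{prop:convex} applies.

We first note that $d_a\neq0$. Otherwise $V_a=V_{a+1}=0$, so $I^w(N)=0$ by \eqref{eq:floer}. We would also have $I(Y_a;\Q)=0$ by universal coefficients. As $M$ is irreducible and not a solid torus, its boundary is incompressible, and this contradicts Theorem~\ref{thm:nonzero}(1).

Let $a\le k\le c-2$, and choose a homogeneous class $\xi\in V_k$ of level $\ell(Y_k)$. By Proposition~\ref{prop:convex}, one of $x\xi$ and $y\xi$ is nonzero. Since $\cP$ is empty, Theorem~\ref{thm:level} gives $\ell(Y_{k+1})<\ell(Y_k)$. Because $b\le c-1$, we obtain
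\begin{equation}\label{eq:first}
\ell(Y_b)<\ell(Y_a).
\end{equation}
Now apply the same argument to $-M$. Its $k$-th filling is $-Y_{-k}$, so the three slopes appear in the opposite order. We obtain
\begin{equation}\label{eq:second}
\ell(-Y_b)<\ell(-Y_c).
\end{equation}
By \eqref{eq:first} we have $Y_b\not\cong Y_a$, hence $Y_a\cong-Y_b$. Likewise \eqref{eq:second} gives $Y_c\cong-Y_b$. The two inequalities now read $\ell(Y_b)<\ell(-Y_b)$ and $\ell(-Y_b)<\ell(Y_b)$, a contradiction.
\end{proof}

The third slope is needed only to exclude a common kernel of $x$ and $y$. Given just two cosmetic slopes, a class of least level might be killed on the way from one to the other. This is why the argument does not reach Conjecture~\ref{conj:cos}.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Here $Q=1$. The fundamental group of a closed summand of $M$ is a quotient of $Q$, so $M$ is irreducible by the Poincar\'e conjecture. If $M$ is a solid torus, then $Y=S^3$ and every knot with exterior $M$ is the unknot. Otherwise, each knot in $Y$ with exterior homeomorphic to $M$ is the core of a filling $M(s)\cong\pm Y$, and $s$ determines the knot up to equivalence. Theorem~\ref{thm:slopes} allows at most two such slopes.

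For sharpness, Ren \cite[Section~4]{Ren} constructs asymmetric hyperbolic knots $J\subset S^3$ with $S^3_{1/q}(J)\cong-S^3_{-1/q}(J)$. The two cores give knots in $Y=S^3_{1/q}(J)$ with homeomorphic complements. They are normal generators, since $Q$ is a quotient of $\pi_1(S^3)$. An equivalence between them would give a symmetry of the exterior of $J$ taking the slope $1/q$ to $-1/q$, and there is no such symmetry.
\end{proof}

\section{Arbitrary knots}\label{sec:all}

We prove Theorem~\ref{thm:all}. Now $\cP$ may be nonempty, so the maps $x$ and $y$ need not lower levels strictly.

Call a homology sphere \textit{nondegenerate} if $H^1(Y;\operatorname{ad}\alpha)=0$ for every irreducible $SU(2)$ representation $\alpha$. Its Floer complex then has as a basis the finite set $R(Y)$ of conjugacy classes of such representations. The argument splits into three propositions.

\begin{Prop}\label{prop:central}
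Suppose $Y$ is nondegenerate and its Floer differential vanishes. If $Y_a\cong Y_b\cong Y_c\cong Y$ with $a<b<c$, then every element of $R(Y_a)$ sends the core of $Y_a$ to $\pm1$.
\end{Prop}

\begin{Prop}\label{prop:null}
Suppose $Y$ is nondegenerate, $K\subset Y$ is null-homotopic, and $Y_n\cong Y$ for some $n\ne0$. Then $K$ is the unknot.
\end{Prop}

\begin{Prop}\label{prop:fiber}
Let $Y=\Sigma(a_1,a_2,a_3)$, with either orientation. Suppose $K$ represents a nontrivial central element of $\pi_1(Y)$. Then there are no integers $0<b<c$ with $Y_b\cong Y_c\cong Y$.
\end{Prop}

We deduce the theorem first, and prove the propositions afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A knot whose exterior has compressible boundary is the unknot. So we may assume that $\partial M$ is incompressible, and we must rule out $a<b<c$ with $Y_a,Y_b,Y_c$ all homeomorphic to $Y$.

We begin with case (2). Every irreducible $SU(2)$ representation is faithful, and it is nondegenerate by Weil rigidity and Galois invariance. If $K$ is not null-homotopic, then $M$ is irreducible. Moreover $\cP$ is empty, because $\pi_1(Y)$ is torsion free, so Theorem~\ref{thm:slopes} applies. If $K$ is null-homotopic, then $Q=\pi_1(Y)$. This group is Hopfian, so the surjections $\pi_1(Y_k)\to Q$ are isomorphisms for $k=a,b,c$, and all three cores are null-homotopic. Two of the three fillings agree as oriented manifolds, contradicting Proposition~\ref{prop:null}.

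Now consider case (1). By Fintushel--Stern \cite{FS}, $Y$ is nondegenerate, $R(Y)$ is nonempty, and all its elements have gradings of the same parity. So the Floer differential vanishes and the Casson invariant is nonzero. The Casson invariant of $Y_k$ is an affine function of $k$. It takes the same value at two of $a,b,c$, so it is constant. Hence $Y_a\cong Y_b\cong Y_c$. After reindexing, we may assume that $a=0$ and that $K$ is the core of $Y_0$.

The quotient of $\pi_1(Y)$ by its center is the triangle group $\Delta=\Delta(a_1,a_2,a_3)$. We claim that $\Delta$ embeds in $SO(3)$. Granting this, Proposition~\ref{prop:central} shows that $K$ is central. This contradicts Proposition~\ref{prop:null} or Proposition~\ref{prop:fiber}.

To prove the claim, order the $a_i$ so that $a_1,a_2$ are odd. The geometric embedding $\Delta\to PSL_2(\mathbb C)$ is given by matrices $A_1,A_2,A_3$ with product $1$ and traces $\pm2\cos(\pi/a_i)$. Let $k_i$ be the largest integer at most $a_i/2$ that is coprime to $a_i$, and put $\theta_i=k_i\pi/a_i$. Then
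\[
\theta_1,\theta_2\in[\pi/3,\pi/2),\qquad\theta_3\in[\pi/6,\pi/2].
\]
The $a_i$ are pairwise coprime. So we can apply a Galois automorphism $e^{\pi i/a_1a_2a_3}\mapsto e^{t\pi i/a_1a_2a_3}$ with $t\equiv k_i\pmod{a_i}$, and adjust the signs of the matrices, to make the traces
\[
2\cos\theta_1,\qquad2\cos\theta_2,\qquad2\cos\theta,\qquad\text{where }\theta\in\{\theta_3,\pi-\theta_3\}.
\]
If $a_3$ is even, replacing $t$ by $t+a_1a_2a_3$ changes the sign of the third trace alone, so we may take $\theta=\theta_3$. If $a_3$ is odd, then $\theta_1+\theta_2+\theta_3>\pi$. In both cases $|\theta_1-\theta_2|<\theta<\theta_1+\theta_2$, so these traces are realized by an irreducible triple in $SU(2)$. The traces determine an irreducible triple up to conjugacy. Thus a Galois conjugate of the geometric embedding lies in $SO(3)$.
\end{proof}

The first two propositions require the level-preserving part of the cobordism maps.

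\begin{Lem}\label{lem:leading}
Suppose $Y_j$ and $Y_k$ are nondegenerate, where $n=k-j>0$. Represent each monomial of degree $n$ by the chain map of $W_{j,k}$, defined with a sufficiently small perturbation.
\begin{enumerate}
\item For $\rho\in\cP$ we have $\ell(\rho_k)\le\ell(\rho_j)$.
\item If a monomial has a nonzero coefficient from $\alpha$ to $\beta$, then $\ell(\beta)\le\ell(\alpha)$. Equality implies that $(\alpha,\beta)=(\rho_j,\rho_k)$ for some $\rho\in\cP$.
\item Suppose $\ell(\rho_j)=\ell(\rho_k)$. Then exactly one monomial has a nonzero coefficient from $\rho_j$ to $\rho_k$. It is $x^n$ if $\epsilon(\rho)=1$, and $y^n$ if $\epsilon(\rho)=-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $A_\rho$ be the flat connection on $W_{j,k}$ defined by $\rho$. It is irreducible. Since $\pi_1(Y_j)\to Q$ is onto, $H^1(W_{j,k};\operatorname{ad}\rho)$ injects into $H^1(Y_j;\operatorname{ad}\rho_j)=0$. Hence $\operatorname{ind}(A_\rho)$ is minus the dimension of the obstruction space, and (1) follows from \eqref{eq:index}.

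The chain maps count solutions of index zero. By \eqref{eq:index}, such a solution from $\alpha$ to $\beta$ has energy $\ell(\alpha)-\ell(\beta)$. If solutions exist for arbitrarily small perturbations, compactness shows that this number is nonnegative. If it is zero, the unperturbed moduli space consists of flat connections. This proves (2).

In (3), the connection $A_\rho$ has index zero, so its obstruction space vanishes and it is a regular point. It is the only flat connection with limit $\rho_j$, and $H^1(W_{j,k};\Z/2)=0$. So it contributes $1$ to the map for its own bundle, and the other bundles contribute nothing. Its bundle was identified in Section~\ref{sec:general}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
For $k\in\{a,b,c\}$, the set $R(Y_k)$ is a basis of $V_k$, and the three bases have the same multiset of levels. We prove the following statement by induction on the finitely many levels $t$ that occur.

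\smallskip
\noindent$(*)$\quad For $k\in\{a,b,c\}$, every element of $R(Y_k)$ of level $t$ has the form $\rho_k$, where $\rho\in\cP$ satisfies $\ell(\rho_a)=\ell(\rho_b)=\ell(\rho_c)$.
\smallskip

Assume $(*)$ for all levels below $t$. Let $U_k\subset V_k$ be spanned by the generators of level less than $t$, and put $n=b-a$ and $z=x+y$. By Lemma~\ref{lem:leading}(2), monomials send $U_a$ into $U_b$ and $U_b$ into $U_c$. By Lemma~\ref{lem:leading}(3) and the inductive hypothesis, the maps
\[
z^n\colon U_a\to U_b,\qquad z^{c-b}\colon U_b\to U_c
\]
are unitriangular with respect to level. So they are isomorphisms.

Let $\alpha\in R(Y_a)$ have level $t$. We claim that some monomial of degree $n$ sends $\alpha$ outside $U_b$. Suppose not. Choose $u\in U_a$ with $z^nu=z^n\alpha$, and put $\xi=\alpha-u\neq0$. Then $z^n\xi=0$, and every homogeneous polynomial of degree $n$ in $x,y$ sends $\xi$ into $U_b$.

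Let $j\in\{1,\dots,n\}$ be least with $z^j\xi=0$, and put $\eta=z^{j-1}\xi\ne0$. The element $x^{n-j+1}\eta$ lies in $U_b$. It is killed by $z$, because $x$ and $z$ commute. Since $z^{c-b}$ is injective on $U_b$, we get $x^{n-j+1}\eta=0$. Let $i\le n-j$ be greatest with $x^i\eta\ne0$. Then $x^i\eta$ is killed by $x$ and $z$, hence also by $y$. It lies in $V_k$ with $k=a+j-1+i\le b-1\le c-2$. This contradicts Proposition~\ref{prop:convex}, and proves the claim.

By the claim and Lemma~\ref{lem:leading}(2), we have $\alpha=\rho_a$ for some $\rho\in\cP$ with $\ell(\rho_b)=t$. Lemma~\ref{lem:leading}(1) gives $\ell(\rho_c)\le t$. Strict inequality would contradict the inductive hypothesis applied to $\rho_c$, so $\ell(\rho_c)=t$. The maps $\rho\mapsto\rho_k$ are injective, and the three bases have equally many elements of level $t$. So we have accounted for all of them, and $(*)$ holds.

Thus every element of $R(Y_a)$ comes from $\cP$, which is the assertion.
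\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
After reversing orientation if necessary, we may assume $n>0$. Every element of $R(Y_0)$ is $\rho_0$ for some $\rho\in\cP$ with $\epsilon(\rho)=1$. The injection $\rho_0\mapsto\rho_n$ is a bijection onto $R(Y_n)$, since $Y_n\cong Y_0$. It does not increase levels, by Lemma~\ref{lem:leading}(1). The two sets have the same sum of levels, so it preserves every level.

By Lemma~\ref{lem:leading}, the chain map for $x^n$ is therefore unitriangular, hence an isomorphism. In particular $x\colon V_0\to V_1$ is injective. Convexity and $d_0=d_n$ give $d_1\le d_0$, so $x$ is an isomorphism. By \eqref{eq:floer} we have $I^w(N)=0$, and by Theorem~\ref{thm:nonzero}(2), $N$ has an $S^1\times S^2$ summand. Ni \cite{Ni} proved that the zero surgery on a nontrivial null-homotopic knot has no such summand, unless the knot complement has one. The complement of a knot in a homology sphere has none, so $K$ is the unknot.
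\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
Suppose such $b,c$ exist. The center of $\pi_1(Y)$ is generated by the regular fiber $h$. Write $K=h^j$, where $j\ne0$, and $j=1$ if $Y$ is the Poincar\'e sphere. Then $Q$ surjects onto $\Delta$.

Choose a torsion-free characteristic subgroup $\Gamma\subset\Delta$ of finite index $m>j^2a_1a_2a_3$. For the Poincar\'e sphere, the trivial subgroup has this property. The subgroup $\Gamma$ determines $m$-fold covers $\widetilde W_{0,n}$ and $\widetilde Y_n$ for all $n>0$, and a cover $\widetilde Y$ of $Y$.

For $n\in\{0,b,c\}$, the surjection $\pi_1(Y_n)\to\Delta$ kills the center, because $\Delta$ has trivial center. It induces a surjective endomorphism of $\Delta$, which is an automorphism because $\Delta$ is Hopfian. Since $\Gamma$ is characteristic, the three covers $\widetilde Y_n\to Y_n$ are equivalent under orientation-preserving homeomorphisms.

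The manifold $\widetilde Y$ is a circle bundle with Euler number $e=\pm m/(a_1a_2a_3)$. Its fiber is a torsion class with self-linking $\pm1/e$. The knot $K$ lifts to $m$ components, each homologous to $j$ times the fiber. Let $\Lambda$ be their rational linking matrix, taken with the lifted Seifert framings. Its diagonal entries are congruent to $\pm j^2/e$ modulo $\Z$. As $|e|>j^2$, we have $\Lambda\ne0$. Let $t_1,\dots,t_m$ be the eigenvalues of this real symmetric matrix.

Let $n\in\{b,c\}$. The handles of $\widetilde W_{0,n}$ have linking matrix $-I+\Lambda\otimes\mathbf 1_n$, where $\mathbf 1_n$ is the $n\times n$ matrix of ones. Its eigenvalues are the numbers $-1+nt_i$, together with $m(n-1)$ copies of $-1$. By \cite{APS}, the quantity
\[
\sigma(\widetilde W_{0,n})-m\,\sigma(W_{0,n})
\]
is the difference of the rho invariants of the two boundary covers. These covers are equivalent, so the quantity vanishes. Hence $\sigma(\widetilde W_{0,n})=-mn$, and $1-nt_i>0$ for all $i$.

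Surgery on a link of torsion classes with nonsingular linking matrix multiplies the order of the torsion in $H_1$ by the absolute value of the determinant. Since $\widetilde Y_n\cong\widetilde Y$, it follows that $\prod_i(1-nt_i)=1$. So the function
\[
s\longmapsto\sum_{i=1}^m\log(1-st_i),\qquad 0\le s\le c,
\]
vanishes at $0$, $b$ and $c$. It is strictly concave because $\Lambda\neq0$, and this is a contradiction.
\end{proof}

\end{document}
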